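\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Spiders' webs with curves to infinity]
{Spiders' webs with curves to infinity:\\ the growth threshold for Fatou's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fatou asked whether the escaping set of a transcendental entire function contains curves to $\infty$. We find the exact condition on the maximum modulus that guarantees a positive answer: it is the summability condition under which Rippon and Stallard showed that the fast escaping set is a spider's web. Under this condition, with no assumption on singular values or on regularity of growth, the fast escaping set contains a locally rectifiable curve to $\infty$ and rectifiable Jordan curves around every disk. These can be taken in the Julia set unless there is a multiply connected Fatou component. For every divergent bound, we construct a spider's web without any curve to $\infty$.
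\end{abstract}
\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[
 \I(f):=\{z\in\C: f^n(z)\to\infty\}.
\]
A \emph{curve to $\infty$} is a continuous map $\gamma:[0,\infty)\to\C$ with $\gamma(t)\to\infty$. In 1926, Fatou \cite{fatou} found such curves in the escaping sets of some explicit maps and asked whether this is a general phenomenon. Eremenko \cite{eremenko} later suggested that every escaping point lies on one.

The problem is well understood for maps with a bounded set of singular values. If such a map has finite order, then Eremenko's suggestion is correct, by a theorem of Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{rrrs}; see also Bara\'nski \cite{baranski}. In infinite order there may be no escaping curve to $\infty$ at all \cite{rrrs,brown}. The positive results rest on expansion in logarithmic tracts. They do not apply to maps of order less than $1/2$, whose singular sets are always unbounded.

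For maps of small growth, a different structure is typical. Write $\M(r):=\max_{|z|=r}|f(z)|$, choose $R\geq e$ such that
\begin{equation}\label{eq_R}
 \M(r)>r\quad\text{for all } r\geq R,
\end{equation}
and let $R_n:=\M^n(R)$ be the orbit of $R$ under $\M$. The \emph{fast escaping set} $\A(f)$ of Bergweiler and Hinkkanen \cite{bh} consists of the points that are eventually mapped into
\[
 \A_R(f):=\{z\in\C: |f^n(z)|\geq R_n\text{ for all }n\geq0\}.
\]
Following Rippon and Stallard \cite{rs_fast}, a connected set is a \emph{spider's web} if it contains the boundaries of an increasing sequence of bounded simply-connected domains that exhaust $\C$. If $\A_R(f)$ is a spider's web, then so are $\A(f)$ and $\I(f)$. Mihaljevi\'c-Brandt and Peter \cite{mp} determined the Poincar\'e functions of polynomials for which $\A_R(f)$ has this structure. For arbitrary $f$, put
\[
 \eps_n:=\max_{R_n\leq r\leq R_{n+1}}\frac{\log\log\M(r)}{\log r}.
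\]
Rippon and Stallard \cite{rs_sharp} proved that $\A_R(f)$ is a spider's web whenever
\begin{equation}\label{eq_sum}
 \sum_{n\geq0}\eps_n<\infty,
\end{equation}
and that this condition is best possible. It holds, for instance, if $\log\log\M(r)\leq(\log r)^\alpha$ for some $\alpha<1$ and all large $r$.

These theorems produce continua, and leave open whether the webs contain curves. Bergweiler and Rempe \cite[\S7.4]{br} remarked that they knew of no escaping spider's web with Jordan loops in the absence of multiply connected Fatou components. An example was recently constructed by Pardo-Sim\'on and Sixsmith \cite{ps}. We are not aware of any bound on $\M(r)$ that was known to force a curve to $\infty$ in $\I(f)$. Our main result shows that \eqref{eq_sum} gives curves of both kinds.

\begin{thm}\label{thm_main}
Let $f$ be a transcendental entire function that satisfies \eqref{eq_sum}. Then $\A_R(f)$ contains
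\begin{itemize}
\item[$(i)$] a locally rectifiable curve to $\infty$, and
\item[$(ii)$] for every disk, a rectifiable Jordan curve surrounding it.
\end{itemize}
If $f$ has no multiply connected Fatou component, then all these curves can be chosen in the Julia set $\J(f)$.
\end{thm}

\begin{cor}\label{cor_main}
If $f$ satisfies \eqref{eq_sum}, then one path component of $\A(f)$ is a spider's web whose closure contains $\J(f)$. Moreover, $\J(f)$ contains a curve to $\infty$ if and only if $f$ has no multiply connected Fatou component.
\end{cor}

Condition \eqref{eq_sum} cannot be relaxed. This remains so if we give up rectifiability and fast escape, and assume in advance that there is a spider's web.

\begin{thm}\label{thm_sharp}
Let $2^{-n}\leq\delta_n\leq1$ and $\sum_{n\geq0}\delta_n=\infty$. Then there exist a transcendental entire function $f$ and a number $R$ as in \eqref{eq_R} such that $\eps_n\leq\delta_n$ for all $n$, the set $\A_R(f)$ is a spider's web, and $\I(f)$ contains no curve to $\infty$.
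\end{thm}

So a bound $\eps_n\leq\delta_n$ of this kind forces a positive answer to Fatou's question if and only if $\sum\delta_n$ converges. When $\delta_n\to0$, the function in Theorem \ref{thm_sharp} has order zero. Note that Theorem \ref{thm_main} does not assert that every escaping point lies on a curve to $\infty$. Nor does it cover maps of positive order, such as those in \cite{mp}.

Condition \eqref{eq_sum} gives no control of the critical orbits, so we cannot obtain curves by iterating contracting inverse branches. Instead, we construct a random path across the level curves of $f^N$ whose expected length is bounded independently of $N$. The path follows gradient lines of $|f^N|$, and these crowd together whenever a level curve absorbs new zeros of $f$. We correct this one zero at a time, by moving a small part of the probability sideways. The $p$-th correction costs about $1/p$, so each application of $f$ costs the logarithm of its degree. This is the quantity that $\eps_n$ controls.

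Random paths are a classical tool for estimating resistance and extremal length \cite{lp}; compare their use on non-self-similar carpets in \cite{mtw}. The use of Beurling's estimate in Section \ref{sec_mod} follows \cite{rs_sharp}. So does the idea, in Section \ref{sec_example}, of accumulating small effects over many consecutive iterates.

\section{Preliminaries}

We write $\D_r$ for the disk $\{|z|<r\}$, $\m(r):=\min_{|z|=r}|f(z)|$ for the minimum modulus, and $\F(f)$ for the Fatou set. The \emph{logarithmic length} of a path $\gamma$ is $\ell(\gamma):=\int_\gamma|dz|/|z|$. Zeros are counted with multiplicity.

\subsection{Background on entire maps}
Let $f$ be transcendental entire. The function $\Phi(x):=\log\M(e^x)$ is increasing and convex, and $\Phi(x)/x\to\infty$. Hence, for all large $x$,
\begin{equation}\label{eq_convex}
 \Phi(x)\geq4x\quad\text{and}\quad\Phi(cx)\geq c\,\Phi(x)\ \text{ for }c\geq1.
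\end{equation}
In particular $\Phi(x+h)\geq\Phi(x)+4h$ for $h\geq0$. Since $\M$ is strictly increasing,
\begin{equation}\label{eq_back}
 |f^N(z)|\geq\M^N(r)\ \Longrightarrow\ |f^k(z)|\geq\M^k(r)\ \text{ for }0\leq k\leq N.
\end{equation}
We use three known results. The first is due to Beurling \cite[p.~96]{beurling}; see also \cite[\S2]{rs_sharp}.

\begin{prop}\label{prop_beurling}
If $0<\mu<\M(r_1)$ and $\m(r)\leq\mu$ for $0<r_1<r<r_2$, then
\[
 \log\frac{\M(r_2)}{\mu}\geq\frac12\sqrt{\frac{r_2}{r_1}}\,\log\frac{\M(r_1)}{\mu}.
\]
\end{prop}

\begin{prop}[Baker; see {\cite[Lemma 7]{bergweiler}}]\label{prop_baker}
Suppose that $f$ has no multiply connected Fatou component, and let $Q\subset\F(f)\cap\I(f)$ be a closed disk. Then there is a constant $C$ with $|f^N(z)|\leq C|f^N(w)|$ for all $z,w\in Q$ and all large $N$.
\end{prop}

\begin{prop}[{\cite[Corollary 8.2]{rs_fast}}]\label{prop_web}
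If there are numbers $r_n>R_n$ with $\m(r_n)\geq r_{n+1}$ for all $n\geq0$, then $\A_R(f)$ is a spider's web.
\end{prop}

\subsection{Spreading mass on a cycle}

\begin{lem}\label{lem_cycle}
Let $1\leq p<d$ be integers, and let $X$ be a random element of $\Z/d\Z$ that takes each value with probability at most $1/p$. Then $X$ can be coupled with a random $J\in\{0,\dots,p\}$ such that $\Pr(J\neq0)\leq1/(p+1)$ and $X+J$ takes each value with probability at most $1/(p+1)$.
\end{lem}

\begin{proof}
Give each site the capacity $1/(p+1)$. Leave the fraction $p/(p+1)$ of the mass at each site where it is; this respects the capacities. Now go through the sites $i$ one by one, and place the remaining mass of $i$ in the sites $i,\dots,i+p$, filling them in this order. These $p+1$ distinct sites have total capacity $1$. The mass already placed and the mass to be placed add up to at most $1$, so there is always room.
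\end{proof}

\subsection{Polynomial approximation}
We need the Bernstein--Walsh theorem with an explicit constant.

\begin{lem}\label{lem_faber}
Let $K\subset\C$ be a non-degenerate continuum with connected complement. Let $g$ be the Green function of the complement with pole at $\infty$, extended by $0$ on $K$. If $\chi$ is holomorphic and $|\chi|\leq B$ on $\{g<g_0\}$, then for every $N$ there is a polynomial $Q$ of degree at most $N$ with
\[
 |\chi-Q|\leq12B\,g_0^{-2}e^{-Ng_0/2}\quad\text{on }K.
\]
\end{lem}

\begin{proof}
Expand $\chi=\sum\alpha_nT_n$ in the Faber polynomials of $K$; then $|\alpha_n|\leq Be^{-ng_0}$ \cite[Chapter I, \S6]{gaier}. If $\Psi$ is the exterior conformal map of $K$, then $T_n(\Psi(w))=w^n+n\sum_{k\geq1}b_{nk}w^{-k}$, and $\sum_kk|b_{nk}|^2\leq1/n$ by Grunsky's inequality \cite[\S3.1]{pommerenke}. The Cauchy--Schwarz inequality on $|w|^2=1+1/n$ and the maximum principle give $|T_n|\leq\sqrt e+\sqrt{n\log(n+1)}\leq3n$ on $K$. Truncate the series at $n=N$ and use $\sum_{n\geq1}ne^{-ng_0/2}\leq4g_0^{-2}$.
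\end{proof}

\section{Maximum and minimum modulus estimates}\label{sec_mod}

In this section and the next, $f$ is a fixed function satisfying \eqref{eq_sum}.

\begin{lem}\label{lem_one}
Let $a$ be sufficiently large, and suppose that $\log\Phi(2a)\leq2\eta a$ with $\eta\leq1/8$. Let $V$ be the component of $\{\log|f|<\Phi(a)\}$ that contains $0$. Then $V\subset\{\log|z|<(1+8\eta)a\}$, and $V$ contains at least $\Phi(a)/((1+9\eta)a)$ zeros of $f$.
\end{lem}

\begin{proof}
By the hypothesis, $\eta a$ is large when $a$ is large. Put $b:=(1+8\eta)a\leq2a$. If $V$ met the circle $|z|=e^b$, then $\m(r)\leq e^{\Phi(a)}$ for all $r\leq e^b$. Proposition \ref{prop_beurling} with $r_1=e^{a+1}$ and $r_2=e^b$ would give
\[
 e^{2\eta a}\geq\Phi(b)-\Phi(a)\geq\tfrac12e^{(8\eta a-1)/2}\bigl(\Phi(a+1)-\Phi(a)\bigr)\geq e^{4\eta a},
\]
which is absurd.

Let $z_1,\dots,z_d$ be the zeros in $V$; note that $d\geq1$. Fix, independently of $a$, a point $\zeta\in\D_1$ at distance $c>0$ from the zeros of $f$. The minimum principle for $f(z)/\prod_j(z-z_j)$ on $V$ gives $|f(\zeta)|c^{-d}\geq e^{\Phi(a)}(2e^b)^{-d}$. Thus $\Phi(a)\leq d(b+C)$, where $C$ depends only on $f$. For large $a$ we have $C\leq\eta a$.
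\end{proof}

Fix a large integer $n$, and for $k\geq0$ put
\[
 a_k:=\log R_{n+k},\qquad\eta_k:=\max\{\eps_{n+k},\dots,\eps_{n+k+4}\}.
\]
By \eqref{eq_sum} we may assume that
\begin{equation}\label{eq_eta}
 \sum_{k\geq0}\eta_k\leq\frac1{220},\qquad\text{while}\quad\log\Phi(x)\leq\eta_kx\ \text{ on }[a_k,a_{k+5}].
\end{equation}
Now let $N\geq1$. How large $n$ has to be will never depend on $N$. For $0\leq k\leq N$ and $t\in[a_N,a_{N+4}]$, define $x_k(t)\in[a_k,a_{k+4}]$ by $\Phi^{N-k}(x_k(t))=t$. Put $F_k:=f^{N-k}$, and let
\[
 U_k(t):=\text{the component of }\{\log|F_k|<t\}\text{ that contains }0.
\]

\begin{lem}[Size and degree of the sublevel domains]\label{lem_domains}
We have
\begin{equation}\label{eq_size}
 \{\log|z|<x_k(t)\}\subset U_k(t)\subset\{\log|z|<2x_k(t)\}.
\end{equation}
For $k<N$, the map $f:U_k(t)\to U_{k+1}(t)$ is proper. Its degree $d_k(t)$ is non-decreasing in $t$, and
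\begin{equation}\label{eq_degree}
 1+\log d_k(t)\leq4\eta_kx_k(t),\qquad d_k(t)\geq\frac{a_{k+1}}{(1+9\eta_k)a_k}\geq2.
\end{equation}
\end{lem}

\begin{proof}
We suppress $t$. The first inclusion follows from the definition of $x_k$. In particular $f(0)\in U_{k+1}$, so $U_k$ is a component of $f^{-1}(U_{k+1})$.

Put $\kappa_k:=\prod_{i=k}^{N-1}(1+8\eta_i)\leq2$. We show by downward induction that $\log|z|<\kappa_kx_k$ on $U_k$. This is clear for $k=N$. If it holds for $k+1$, then \eqref{eq_convex} gives
\[
 \log|f|<\kappa_{k+1}\Phi(x_k)\leq\Phi(\kappa_{k+1}x_k)\quad\text{on }U_k.
\]
Since $4x_k\leq a_{k+5}$, Lemma \ref{lem_one} applies with $a=\kappa_{k+1}x_k$ and $\eta=\eta_k$, and completes the induction.

So $U_k$ is bounded, the map is proper, and $d_k$ is the number of zeros of $f$ in $U_k$. By Jensen's formula, $d_k\leq\Phi(2x_k+1)+O(1)\leq\Phi(3x_k)$. Together with \eqref{eq_eta} and $\eta_kx_k\geq1$, this gives the first inequality in \eqref{eq_degree}. The second follows from Lemma \ref{lem_one} with $a=a_k$, because then $V\subset U_k$.
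\end{proof}

\section{Random paths across the level curves}

We keep $n$ and $N$ fixed and put $t_1:=a_{N+4}$. Let $\mathcal V$ be the finite set of values that $F_0$ takes at its critical points in $\overline{U_0(t_1)}$. Since $f^k$ maps this set onto $\overline{U_k(t_1)}$, the values of $F_k$ at its critical points in $\overline{U_k(t_1)}$ also belong to $\mathcal V$. Call $t$ \emph{regular} if $\mathcal V$ has no point of modulus $e^t$, and fix a regular $t_0\in[a_N,a_N+1]$. Then $x_k(t_0)\leq a_k+1$.

At level $k$, we call $\log|F_k(z)|$ the \emph{height} of $z$. Put
\[
 \Gamma_k(t):=\partial U_k(t),\qquad D_k(t):=\prod_{i=k}^{N-1}d_i(t),
\]
so that $D_N=1$. The domains $U_k(t)$ are simply-connected by the maximum principle. Hence, for regular $t$, the set $\Gamma_k(t)$ is an analytic Jordan curve, and $f:\Gamma_k(t)\to\Gamma_{k+1}(t)$ is a $d_k(t)$-fold covering.

Let $\Omega_k$ be the union of the curves $\Gamma_k(t)$ over all regular $t\in(t_0,t_1)$. We equip it with the \emph{flat metric} $|d\log F_k|$ and the associated area measure $dA=dt\,d\theta$, where $\log F_k=t+i\theta$. Then $f:\Omega_k\to\Omega_{k+1}$ is a local isometry, and $\Gamma_k(t)$ has flat length $2\pi D_k(t)$.

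An \emph{admissible path at level $k$} starts on $\Gamma_k(t_0)$, ends at height $t_1$, and consists of finitely many arcs of the following two kinds. On a \emph{vertical} arc, $F_k$ moves outwards along a ray $\{re^{i\theta}:r>0\}$ that misses $\mathcal V$. A \emph{horizontal} arc runs along some $\Gamma_k(t)$ with $t$ regular. The height never decreases along such a path, so its points of height $t$ lie on $\Gamma_k(t)$.

An admissible path at level $k+1$, or a final part of one, can be lifted under $f$ from any preimage of its starting point on the corresponding curve $\Gamma_k(t)$. Indeed, the lift stays in $\overline{U_k(t_1)}$ and meets no critical point. For the same reason, distinct lifts never merge.

\subsection{Construction of the paths}
At height $t$ there are $d_k(t)$ sheets of $f$ over $\Gamma_{k+1}(t)$. We first define a non-decreasing step function $p_k(t)\leq d_k(t)$, which will record over how many of these sheets the probability has been spread. We also define sets $E_0\subset\dots\subset E_N$ of heights that have not been used for spreading. Nothing is random at this point.

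Let $E_N:=[t_0,t_1]$. Given $E_{k+1}$, consider the measure
\[
 d\lambda_k:=\frac{\mathbf 1_{E_{k+1}}(t)\,dt}{2\pi D_{k+1}(t)}.
\]
Run through the heights from $t_0$ to $t_1$ with a counter $p$, which starts at $d_k(t_0)$. As long as $d_k(t)=p$, nothing happens. At the infimum of the remaining heights with $d_k(t)>p$, we open an interval, called a \emph{block}. We close it as soon as its $\lambda_k$-measure is $1$. Then we raise $p$ by one and continue, possibly opening the next block at once. The last block may be unfinished at $t_1$.

Let $p_k(t)$ be the value of the counter at height $t$, and let $E_k$ be $E_{k+1}$ with all blocks removed. Outside the blocks we have $p_k=d_k$. Hence
\begin{equation}\label{eq_P}
 P_k(t):=\prod_{i=k}^{N-1}p_i(t)\leq D_k(t),\qquad\text{with equality on }E_k.
\end{equation}

For a random admissible path at level $k$ and a Borel set $Y\subset\Omega_k$, let $\nu^v(Y)$ and $\nu^h(Y)$ be the expected flat lengths of its vertical and horizontal parts in $Y$, counted with multiplicity.

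\begin{prop}\label{prop_paths}
For $0\leq k\leq N$ there is a random admissible path $\gamma_k$ at level $k$ that has no horizontal arc at a height in $E_k$, and for which both $\nu=\nu^v$ and $\nu=\nu^h$ satisfy
\begin{equation}\label{eq_density}
 d\nu\leq\frac{dA}{2\pi P_k(t)}\qquad\text{and}\qquad\nu(\{\text{height}\in S\})\leq\int_Sdt
\end{equation}
for all Borel sets $S\subset[t_0,t_1]$.
\end{prop}

\begin{proof}
Let $\gamma_N$ be the radial segment from $|z|=e^{t_0}$ to $|z|=e^{t_1}$ with uniformly distributed argument. Suppose that $\gamma_{k+1}$ has been constructed, and condition on it. For each finished block choose a height $T$ in the block with law $\lambda_k$, independently of everything else. Almost surely $T$ is regular and lies in $E_{k+1}$, so $\gamma_{k+1}$ crosses this height vertically.

The path $\gamma_k$ will be a lift of $\gamma_{k+1}$, except that a horizontal arc may be inserted at each of the heights $T$. We maintain the following property.
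\begin{itemize}
\item[$(*)$] Whenever $\gamma_{k+1}$ passes through a point $w$ of height $t$, the lift passes through any given preimage of $w$ with conditional probability at most $1/p_k(t)$.
\end{itemize}
Start at one of the $d_k(t_0)$ preimages on $\Gamma_k(t_0)$ of the starting point, chosen uniformly. Since distinct lifts do not merge, lifting preserves any upper bound on these probabilities.

Consider a finished block with counter $p$, and condition also on its height $T$. Let $w$ be the point of $\gamma_{k+1}$ at this height. It has $d_k(T)>p$ preimages on $\Gamma_k(T)$. They are cyclically ordered, and consecutive ones are joined by arcs of flat length $2\pi D_{k+1}(T)$. The current position $X$ of the lift is one of them, and each has probability at most $1/p$. Take $J$ from Lemma \ref{lem_cycle}, move forward along $\Gamma_k(T)$ by $J$ of these arcs, and resume lifting. The position now has probabilities at most $1/(p+1)$. Averaging over $T$, we see that $(*)$ holds within the block and after it. All choices follow fixed rules, so they are measurable.

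Since $f$ is a local isometry, $(*)$ and the induction hypothesis imply \eqref{eq_density} for the vertical arcs of $\gamma_k$, and also for its lifted horizontal arcs. The latter have heights outside $E_{k+1}$, while the inserted arcs have heights in $E_{k+1}\setminus E_k$. So it suffices to check \eqref{eq_density} for the inserted arcs alone.

As $J<d_k(T)$, an inserted arc covers each point of $\Gamma_k(T)$ at most once, and it does so with probability at most $1/(p+1)$. Integrating over $T$ and using \eqref{eq_P}, we obtain a density of at most
\[
 \frac1{p+1}\cdot\frac1{2\pi D_{k+1}(t)}\leq\frac1{2\pi P_k(t)}.
\]
Moreover $\E J\leq p/(p+1)<1$. So, given $T$, the expected flat length of the arc is at most $2\pi D_{k+1}(T)$. By the definition of $\lambda_k$, this gives the second inequality.
\end{proof}

Let $u$ be the density of $\nu^v$ or $\nu^h$ with respect to $dA$. By \eqref{eq_density}, the integral of $u^2\,dA$ over the heights in $S$ is at most $\int_Sdt/(2\pi P_k)$. Let $\gamma_k(S)$ be the part of $\gamma_k$ with heights in $S$. The Cauchy--Schwarz inequality and conformal invariance now give
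\begin{equation}\label{eq_energy}
 \E\int_{\gamma_k(S)}\varphi\,|dz|\leq\left(\frac2\pi\int_S\frac{dt}{P_k(t)}\right)^{1/2}\left(\iint_\C\varphi^2\,dx\,dy\right)^{1/2}
\end{equation}
for every Borel function $\varphi\geq0$ on $\C$.

\subsection{The cost of spreading}
To use \eqref{eq_energy}, we have to bound the first of the two quantities
\[
 H_k(t):=a_k+\int_{t_0}^t\frac{ds}{P_k(s)},\qquad B_k(t):=\int_{[t_0,t]\setminus E_k}\frac{ds}{P_k(s)}.
\]
The second is the part of $H_k$ that is spent in blocks. We begin with a lower bound.

\begin{lem}\label{lem_lower}
For all $k$ and all $t\in[t_0,t_1]$ we have $x_k(t)\leq4H_k(t)$.
\end{lem}

\begin{proof}
Put $w:=x_k(t)-2a_k-2$, and suppose that $w>0$. By \eqref{eq_size}, the path $\gamma_k([t_0,t])$ crosses the annulus $\{2a_k+2<\log|z|<x_k(t)\}$. Apply \eqref{eq_energy} with $\varphi=1/|z|$ on this annulus and $\varphi=0$ elsewhere. We obtain $w^2\leq4(H_k(t)-a_k)w$. Hence $w\leq4(H_k(t)-a_k)$, which is also true when $w\leq0$. The claim follows since $a_k\geq1$.
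\end{proof}

The next lemma is the heart of the proof. It shows that the relative losses at the different levels add up without being amplified.

\begin{lem}\label{lem_cost}
For all $t\in[t_0,t_1]$ we have $B_0(t)\leq H_0(t)/2$.
\end{lem}

\begin{proof}
Put $\beta_k:=110\sum_{i=k}^{N-1}\eta_i\leq1/2$. We prove $B_k\leq\beta_kH_k$ by downward induction, starting from $B_N=0$. By \eqref{eq_P},
\begin{equation}\label{eq_split}
 B_k(t)=\int_{t_0}^t\frac{dB_{k+1}}{p_k}+2\pi\int_{[t_0,t]\cap\text{blocks}}\frac{d\lambda_k}{p_k}.
\end{equation}
The blocks that meet $[t_0,t]$ have $\lambda_k$-measure at most $1$, and their counters are distinct integers not exceeding $d_k(t)$. By \eqref{eq_degree} and Lemma \ref{lem_lower}, the second term in \eqref{eq_split} is therefore at most
\[
 2\pi\bigl(1+\log d_k(t)\bigr)\leq8\pi\eta_kx_k(t)\leq32\pi\eta_kH_k(t).
\]
For the first term, consider $G:=\beta_{k+1}H_{k+1}-B_{k+1}$. It is non-negative by induction, and $1/p_k$ is positive and non-increasing. Integration by parts gives
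\[
 \int_{t_0}^t\frac{dG}{p_k}\geq-\frac{G(t_0)}{p_k(t_0)}=-\beta_{k+1}\frac{a_{k+1}}{d_k(t_0)}\geq-\beta_{k+1}(1+9\eta_k)a_k,
\]
where we used \eqref{eq_degree}. Since $\int_{t_0}^tdH_{k+1}/p_k=H_k(t)-a_k$, it follows that
\[
 \int_{t_0}^t\frac{dB_{k+1}}{p_k}\leq\beta_{k+1}\bigl(H_k(t)+9\eta_ka_k\bigr)\leq(\beta_{k+1}+9\eta_k)H_k(t).
\]
As $32\pi+9<110$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $s\leq t$, the curves $\Gamma_0(s)$ lie in the annulus $\{a_0\leq\log|z|\leq2x_0(t)\}$. Apply the Cauchy--Schwarz inequality on each of them and integrate over $s$. This gives the length--area estimate
\begin{equation}\label{eq_la}
 \int_{t_0}^t\frac{\ell(\Gamma_0(s))^2}{D_0(s)}\,ds\leq4\pi^2\bigl(2x_0(t)-a_0\bigr).
\end{equation}
Each curve surrounds $0$, so $\ell(\Gamma_0(s))\geq2\pi$. By Lemma \ref{lem_cost} and \eqref{eq_P},
\begin{equation}\label{eq_H}
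 \tfrac12H_0(t)\leq H_0(t)-B_0(t)\leq a_0+\int_{t_0}^t\frac{ds}{D_0(s)}\leq2x_0(t).
\end{equation}

\emph{Paths across an annulus.} By \eqref{eq_H}, $H_0(t_1)\leq4a_4$. Now \eqref{eq_energy}, with $\varphi=1/|z|$ on $\{a_0\leq\log|z|\leq2a_4\}$, gives $\E\,\ell(\gamma_0)\leq6a_4$. So for every $N$ this annulus contains a path of logarithmic length at most $6a_4$ that joins $\{\log|z|\leq2a_0+2\}$ to $\{\log|z|\geq a_4\}$, and on which $|f^N|\geq R_{n+N}$. By \eqref{eq_back}, we have $|f^k|\geq R_{n+k}$ on it for all $k\leq N$.

Let $N\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of these paths, parametrized with constant speed, converges to a rectifiable path
\[
 \sigma_n\subset\A_{R_n}(f)\subset\A_R(f)
\]
that joins $\{|z|\leq e^2R_n^2\}$ to $\{|z|\geq R_{n+4}\}$.

\emph{Loops.} Take $t=a_{N+1}$, so that $x_0(t)=a_1$. For large $n$, Lemma \ref{lem_lower} and \eqref{eq_H} give
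\begin{equation}\label{eq_loops}
 \int_{t_0}^t\frac{ds}{D_0(s)}\geq\frac{a_1}8-a_0\geq\frac{a_1}{16}+1.
\end{equation}
By \eqref{eq_la}, there is a regular $s\leq t$ with $\ell(\Gamma_0(s))\leq12\pi$. As $N\to\infty$, a subsequence of these loops converges to a closed rectifiable path in $\A_{R_n}(f)\cap\{|z|\leq R_{n+1}^2\}$ that winds once around $0$. Its trace is a locally connected continuum separating $0$ from $\infty$. Hence it contains a Jordan curve $\Lambda_n$ that does the same \cite[Chapter VI]{whyburn}. This curve is rectifiable and surrounds $\D_{R_n}$, which proves $(ii)$.

\emph{A curve to $\infty$.} For all large $n$ we have $e^2R_n^2<R_{n+1}$ and $R_{n+3}^2<R_{n+4}$. So $\sigma_n$ meets both $\Lambda_{n+1}$ and $\Lambda_{n+2}$. Follow $\sigma_n$ from $\Lambda_{n+1}$ to $\Lambda_{n+2}$, then follow $\Lambda_{n+2}$ to a point of $\sigma_{n+1}$, and repeat. Since $\sigma_n$ and $\Lambda_n$ avoid $\D_{R_n}$, this gives a locally rectifiable curve to $\infty$, and proves $(i)$.

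\emph{Curves in the Julia set.} Suppose that $f$ has no multiply connected Fatou component. Take closed disks $Q_1,Q_2,\dots$ in the open set $\F(f)\cap\I(f)$ whose interiors cover it. Fix $i$, and let $S$ be the set of heights in $[t_0,t_1]$ that are taken on $Q_1\cup\dots\cup Q_i$. By Proposition \ref{prop_baker}, the measure of $S$ stays bounded as $N\to\infty$. On the other hand $D_0\geq P_0\geq2^N$, so $\int_Sdt/P_0\to0$.

By \eqref{eq_energy}, we can choose $N=N_i\geq i$ such that the expected Euclidean length of $\gamma_0$ in $Q_1\cup\dots\cup Q_i$ is at most $1/i$, and $\int_Sdt/D_0\leq1$. By Markov's inequality, some realization of $\gamma_0$ has logarithmic length at most $18a_4$ and Euclidean length at most $3/i$ in these disks. By \eqref{eq_loops}, the loop $\Gamma_0(s)$ above can be chosen with $s\notin S$. Form $\sigma_n$ and $\Lambda_n$ from these paths and loops as $i\to\infty$.

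If $\sigma_n$ met the interior of some $Q_j$, then the approximating paths would have length bounded away from zero in $Q_j$, which they do not. The approximating loops eventually miss $Q_j$ altogether. So $\sigma_n$ and $\Lambda_n$ avoid $\F(f)\cap\I(f)$, and hence lie in $\J(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Let $X$ be the path component of $\A(f)$ that contains the curve in $(i)$. It contains $\Lambda_n$ for all large $n$, so it is a spider's web. If $f(z)\in X$, join $f(z)$ to $\infty$ by a curve in $X$. A maximal lift of this curve from $z$ is unbounded and lies in $\A(f)$. It meets $\Lambda_n$ for large $n$, so $z\in X$. Thus $f^{-1}(X)\subset X$, and Montel's theorem gives $\J(f)\subset\overline X$.

If $f$ has a multiply connected Fatou component, then its iterated images surround arbitrarily large disks \cite{baker}, so $\J(f)$ contains no curve to $\infty$. The converse is part of Theorem \ref{thm_main}.
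\end{proof}

\section{A spider's web without curves to infinity}\label{sec_example}

The notation of this section is independent of that in the previous two. We construct $f$ as a product of polynomials. Each factor places a spiral in the basin of attraction of $0$. One spiral alone is harmless, since its preimages wind very little. We therefore attach each spiral to a preimage of the next one, so that the winding adds up along a chain of them.

\subsection{The factors}
Let $\tau\geq1$ and $W\geq1$, let $s\geq2$ be an integer, and let $b\in\C$ with $y:=\log|b|$ large. Define a number, a spiral and a closed disk by
\begin{gather*}
 \rho:=\frac b{20}e^{-(1+i\tau)W},\qquad\Sigma:=\Bigl\{\frac b{10}e^{-(1+i\tau)t}:0\leq t\leq W\Bigr\},\\
 \Delta:=\{z:|z-b|\leq0.9|b|\}.
\end{gather*}
The spiral joins the point $b/10$ of $\Delta$ to $2\rho$. So
\[
 K:=\{|z|\leq2^{-1/s}|\rho|\}\cup[0,2\rho]\cup\Sigma\cup\Delta
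\]
is a continuum in $\D_{2|b|}$ with connected complement.

\begin{lem}\label{lem_factor}
There is an absolute constant $C_1\geq2$ with the following property. Suppose that $y\geq C_1$ and $N:=\lceil(sye^{\tau^2W})^{C_1}\rceil\leq|b|$. Then there is a polynomial $Q$ of degree exactly $N$, with $Q(0)=1$ and all zeros in $\{|z|\leq|b|^3\}$, such that
\[
 \bigl|Q(z)\bigl(1+(z/\rho)^s\bigr)-1\bigr|\leq|b|^{-1/2}\quad\text{on }K.
\]
\end{lem}

\begin{proof}
Let $g$ be the Green function of the complement of $K$; then $g(-6b)\geq\log3$. We bound $g$ from below on $Y:=\{|1+(z/\rho)^s|\leq1/4\}$. Work in the coordinate $\zeta=\log(z/\rho)$. There, by Harnack's inequality, $|\nabla\log g|$ is at most $2$ divided by the distance to $K$.

Go radially from $-6b$ to $-b/10$, then along $-\Sigma$ to $-2\rho$, and then radially to $-\sqrt2\rho$. In the coordinate $\zeta$, this path has length $O(\tau W)$, and its distance from $K$ is at least $c/\tau$ with an absolute $c>0$. So $\log g$ changes by $O(\tau^2W)$ along it.

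The rectangle $\{-(\log2)/s<\operatorname{Re}\zeta<\log2,\ 0<\operatorname{Im}\zeta<2\pi\}$ misses $K$. It contains $Y$ at distance at least $1/(3s)$ from its boundary, and the end of our path at distance at least $1/3$. Along a straight segment from this end to a point of $Y$, the function $\log g$ therefore changes by $O(\log s)$. Altogether,
\[
 g\geq g_0:=(se^{\tau^2W})^{-C}\quad\text{on }Y,
\]
with an absolute constant $C$.

Hence $\chi(z):=1/(1+(z/\rho)^s)$ is holomorphic and bounded by $4$ on $\{g<g_0\}$. On $K$ we have $|\chi|\geq e^{-s(W+5)}$. Lemma \ref{lem_faber} gives a polynomial $\widetilde Q$ of degree at most $N$ with
\[
 |\widetilde Q/\chi-1|\leq48g_0^{-2}e^{s(W+5)-Ng_0/2}\leq1/|b|\quad\text{on }K,
\]
provided $C_1$ is large enough. Write $\widetilde Q(z)/\widetilde Q(0)=\prod_{j=1}^N(1-z/z_j)$, where $z_j=\infty$ is allowed. Obtain $Q$ by replacing every $z_j$ of modulus greater than $|b|^3$ by $|b|^3$. On $K$, this changes the product by a factor $1+O(N|b|^{-2})=1+O(1/|b|)$.
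\end{proof}

\subsection{The function}
Let $(\delta_k)$ be as in Theorem \ref{thm_sharp}, and put $\kappa:=1/(40C_1)$. Divide the indices $k\geq0$ into consecutive finite intervals $I_1,I_2,\dots$, called \emph{chains}, with $8^j\leq\sum_{k\in I_j}\delta_k\leq2\cdot8^j$. For $k\in I_j$ put $\tau_k:=4^j$ and $w_k:=\kappa\delta_k/\tau_k^2$. Then
\begin{equation}\label{eq_w}
 \kappa2^{-j}\leq\sum_{k\in I_j}w_k\leq2\kappa2^{-j},\qquad w_k\geq\kappa\,32^{-k-1}.
\end{equation}
Let $q$ be a large integer. All estimates below hold for every $k$ once $q$ is large enough.

Start with $b_0:=e^q$. Suppose that $b_k$ and $Q_0,\dots,Q_{k-1}$ have been defined. Let $c_kz^{d_k}$ be the leading term of $z^qQ_0\cdots Q_{k-1}$, and put
\[
 y_k:=\log|b_k|,\qquad W_k:=w_ky_k,\qquad D_k:=d_0\cdots d_{k-1}.
\]
Let $s_k:=4d_k\lceil y_k\rceil$ if $k$ is the last index of its chain, and $s_k:=d_k$ otherwise. The data $\tau_k,W_k,s_k,b_k$ determine $\rho_k,\Sigma_k,\Delta_k,K_k$ as above, and Lemma \ref{lem_factor} gives $N_k$ and $Q_k$. Finally, put $b_{k+1}:=c_k\rho_k^{d_k}$.

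\begin{lem}\label{lem_sizes}
The hypotheses of Lemma \ref{lem_factor} hold at each step, and
\[
 d_k\geq q^{k+1},\quad0.9qD_k\leq y_k\leq qD_k,\quad W_k\geq8,\quad\log d_{k+1}\leq\delta_ky_k/10.
\]
\end{lem}

\begin{proof}
We use induction, with $y_{-1}:=0$. The first claim follows from $d_0=q$ and $N_{k-1}\geq s_{k-1}y_{k-1}\geq qd_{k-1}$. The zeros of $Q_i$ have moduli in $[1,|b_i|^3]$, so $-3d_iy_{i-1}\leq\log|c_i|\leq0$. Consequently, for the indices already treated,
\begin{equation}\label{eq_errors}
 \sum_i\frac{3d_i+\bigl|\log|c_i|\bigr|}{D_{i+1}}\leq\sum_i\frac{3(1+y_{i-1})}{D_i}\leq12.
\end{equation}
Divide the identity $y_{i+1}=d_i((1-w_i)y_i-\log20)+\log|c_i|$ by $D_{i+1}$ and sum over $i<k$. We obtain $q\geq y_k/D_k\geq(1-2\kappa)q-12$, which gives the second claim. So $y_k\geq0.9q^{k+1}$, and the third claim follows from \eqref{eq_w}.

For $k\geq1$ we have
\begin{equation}\label{eq_gap}
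 \log d_k\leq y_{k-1}\leq2q^{-k}y_k.
\end{equation}
Hence $2+\log s_k+\log y_k\leq\kappa2^{-k}y_k\leq\kappa\delta_ky_k$, and this also holds for $k=0$. Since $\tau_k^2W_k=\kappa\delta_ky_k$, we conclude that
\[
 \log d_{k+1}\leq\log(2N_k)\leq2C_1\kappa\delta_ky_k\leq\delta_ky_k/10.
\]
In particular $N_k\leq|b_k|$.
\end{proof}

On $\{|z|\leq|\rho_k|/2\}$ we have $|Q_k-1|\leq2(|b_k|^{-1/2}+2^{-s_k})$. The sum of these bounds is arbitrarily small for large $q$. Therefore
\[
 f(z):=z^q\prod_{k\geq0}Q_k(z)
\]
is transcendental entire. The basin of attraction $\mathcal B$ of its superattracting fixed point $0$ contains $\D_{1/2}$.

Let $z\in K_k$ with $\log|z|\geq y_k/4$. The product of the factors $Q_j(z)$ with $j>k$ is close to $1$. So is the quotient of $z^qQ_0\cdots Q_{k-1}$ by $c_kz^{d_k}$: for $k\geq1$, the sum of $|a/z|$ over the zeros $a$ of this polynomial is at most $e^{4y_{k-1}-y_k/4}$, which is small by \eqref{eq_gap}. Hence, at such points,
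\begin{equation}\label{eq_f}
 f(z)=b_{k+1}\frac{(z/\rho_k)^{d_k}}{1+(z/\rho_k)^{s_k}}\bigl(1+\vartheta(z)\bigr),\qquad|\vartheta(z)|\leq0.01.
\end{equation}

Put $R:=e^{q/2}$ and $r_k:=2^{-1/s_k}|\rho_k|$; note that $\log r_k\geq0.9y_k$. We claim that
\begin{equation}\label{eq_Rk}
 0.45y_k\leq\log R_k\leq0.6y_k.
\end{equation}
Indeed, as long as this holds, \eqref{eq_f} gives $|\log R_{k+1}-d_k\log R_k|\leq1+|\log|c_k||$. So $\log R_{k+1}/D_{k+1}$ is within $12$ of $q/2$ by \eqref{eq_errors}, and \eqref{eq_Rk} follows by induction. Since $f(0)=0$, the quotient $\M(r)/r$ is increasing, so $R$ satisfies \eqref{eq_R}.

On the annulus $\mathcal A_k:=\{R_k\leq|z|\leq r_k\}$, formula \eqref{eq_f} shows that
\begin{equation}\label{eq_monomial}
 f(z)=b_{k+1}(z/\rho_k)^{d_k}e^{h_k(z)},\qquad|h_k|\leq1,
\end{equation}
with a continuous function $h_k$. It also shows that
\begin{equation}\label{eq_min}
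 \m(r_k)\geq0.33|b_{k+1}|>r_{k+1}.
\end{equation}

\subsection{Spirals in the basin}
Fix a chain $I_j$ and write $\tau:=4^j$. Along any path in $\C\setminus\{0\}$ we consider a continuous determination of
\[
 \omega(z):=\arg z-\tau\log|z|.
\]
It is constant on the spirals $\Sigma_k$, $k\in I_j$. For these $k$, put
\[
 L_k:=D_k\sum_{i\in I_j,\ i\geq k}\frac{W_i}{D_i}.
\]

\begin{lem}\label{lem_spiral}
For $k\in I_j$ we have $\Delta_k\subset\mathcal B$. Moreover, there is a path $\sigma_k$ in $\mathcal B\cap\{R_k\leq|z|\leq|b_k|/10\}$ from $b_k/10$ to a point of modulus at most $e^{-L_k}|b_k|/10$, along which $\omega$ oscillates by at most $2\tau$.
\end{lem}

\begin{proof}
We use downward induction. If $k$ is the last index, then on $\Sigma_k\cup\Delta_k$ we have $|f|\leq3(2|b_k|)^{d_k}2^{-s_k}<1/2$ by \eqref{eq_f}. So we can take $\sigma_k=\Sigma_k$.

Otherwise $s_k=d_k$. Put $z_k:=4^{-1/d_k}\rho_k$ and $u:=(z/\rho_k)^{d_k}$. On the segment $[z_k,2\rho_k]$ we have $u/(1+u)\in[1/5,1]$. On $\Sigma_k\cup\Delta_k$ we have $|u|\geq2^{d_k}$, so $u/(1+u)$ is close to $1$. By \eqref{eq_f}, the map $f$ sends all three sets into $\Delta_{k+1}$. Hence they lie in $\mathcal B$.

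Let $\alpha$ be the segment from $f(z_k)$ to $b_{k+1}/10$, followed by $\sigma_{k+1}$. Here $f(z_k)=(1+\vartheta(z_k))b_{k+1}/5$, and the segment lies in $\Delta_{k+1}$. Thus $\alpha$ lies in $\mathcal B\cap\{R_{k+1}\leq|w|\leq|b_{k+1}|/4\}$, and $\omega$ oscillates by at most $3\tau$ along it.

By \eqref{eq_min}, the component of $\{|f|<0.3|b_{k+1}|\}$ that contains $z_k$ lies in $\D_{r_k}$. So $f$ is proper there, and $\alpha$ has a lift $\widetilde\alpha$ starting at $z_k$. This lift lies in $\mathcal B\cap\mathcal A_k$, because $|f|<R_{k+1}$ on $\D_{R_k}$. By \eqref{eq_monomial}, the oscillation of $\omega$ along it is at most $(3\tau+4\tau)/d_k\leq\tau$. Its endpoint $z$ satisfies
\[
 d_k\log|z/\rho_k|\leq-L_{k+1}-\log10+1\leq-L_{k+1}.
\]
Let $\sigma_k$ consist of $\Sigma_k$, the segment $[2\rho_k,z_k]$ and $\widetilde\alpha$. The oscillation of $\omega$ on the segment is at most $\tau$. Since $L_k=W_k+L_{k+1}/d_k$, this path has the required properties.
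\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
By \eqref{eq_Rk}, \eqref{eq_min} and Proposition \ref{prop_web}, the set $\A_R(f)$ is a spider's web.

Let $R_k\leq r\leq R_{k+1}$. The product of the factors $Q_j$ with $j>k$ has modulus at most $2$ on $\D_r$, and all zeros of all factors have modulus at least $1$. So $\M(r)\leq2(2r)^{d_{k+1}}$. By Lemma \ref{lem_sizes} and \eqref{eq_Rk},
\[
 \frac{\log\log\M(r)}{\log r}\leq\frac{\log d_{k+1}}{0.45y_k}+\frac{\log(2\log r)}{\log r}\leq\frac{\delta_k}4+2^{-k-1}\leq\delta_k.
\]
Hence $\eps_k\leq\delta_k$.

Say that a path \emph{crosses} a closed round annulus if it lies in the annulus and joins its boundary circles. Let $k$ be the first index of the chain $I_j$, and put
\[
 Z:=\{e^{-L_k}|b_k|/10\leq|z|\leq|b_k|/10\}.
\]
By Lemma \ref{lem_spiral}, an initial part of $\sigma_k$ crosses $Z$, and $Z$ lies outside $\D_{R_k}$. The lifts of this part under the exponential map cross a vertical strip. On each lift, $\omega$ stays in an interval of length $2\tau$, and these intervals are the translates of one of them by multiples of $2\pi$.

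A path in $\I(f)$ that crosses $Z$ misses $\sigma_k$. Its lift is therefore trapped between two of these lifts, one with larger and one with smaller values of $\omega$ than at its starting point. Taking the nearest such lifts, we see that $\omega$ changes by at most $2\tau+2\pi\leq4\tau$ along the path. So its argument changes, in absolute value, by at least
\begin{equation}\label{eq_twist}
 \tau(L_k-4)\geq\tau L_k/2\geq0.4q\kappa2^jD_k,
\end{equation}
where we used Lemma \ref{lem_sizes} and \eqref{eq_w}.

Now suppose that $\I(f)$ contains a curve to $\infty$. For some $n$, a compact part $\gamma$ of it crosses $\mathcal A_n$. Take $j$ so large that $k>n$. By \eqref{eq_min}, the image of a path that crosses $\mathcal A_i$ joins $\{|w|\leq R_{i+1}\}$ to $\{|w|\geq0.33|b_{i+1}|\}$. By repeatedly passing to subpaths, we find a subpath $\gamma'$ of $\gamma$ such that $f^{i-n}(\gamma')\subset\mathcal A_i$ for $n\leq i<k$ and $f^{k-n}(\gamma')$ crosses $Z$.

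Let $\theta_i$ be the change of argument along $f^{i-n}(\gamma')$. Then $|\theta_{i+1}-d_i\theta_i|\leq2$ by \eqref{eq_monomial}, and \eqref{eq_twist} gives
\[
 |\theta_n|\geq\frac{D_n}{D_k}|\theta_k|-1\geq0.4q\kappa2^j-1.
\]
The right-hand side tends to $\infty$ with $j$. But a continuous argument is bounded on the compact path $\gamma$. This contradiction completes the proof.
\end{proof}

\end{document}
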